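\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\pcore}{\operatorname{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
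\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\ov}{\overline}

\title{Fusion systems on metabelian $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
We determine the simple (saturated) fusion systems on metabelian $2$-groups. It follows that no fusion system on a metabelian $2$-group is exotic. This generalizes results on bicyclic $2$-groups [Sambale, 2012] and on $2$-groups of class two [van Beek, 2024]. The bound on the derived length is sharp, because the Benson--Solomon systems live on groups of derived length three.
\end{abstract}

\section{Introduction}

A fusion system is \emph{exotic} if it is not induced by a finite group on a Sylow subgroup. For odd primes there are many exotic systems, and they occur already on the extraspecial group of order $7^3$ and exponent $7$ (see \cite{RV}). For the prime $2$ the only known simple examples are the Benson--Solomon systems \cite{LO}. Solomon has conjectured that there are no others.

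This conjecture has been confirmed for several families of $2$-groups. Craven and Glesser \cite{CG} handled the groups of $2$-rank $2$. Sambale \cite{Sambale} found all fusion systems on bicyclic $2$-groups, i.\,e. on products of two cyclic subgroups, and showed that none of them is exotic. Oliver \cite{Oliver} classified the reduced systems on groups of sectional rank at most $4$. Groups with cyclic commutator subgroup were treated in \cite{AOV13}, and groups of order at most $2^{10}$ were settled by computer in \cite{AOV17,BGLB}. Van Beek \cite{vB} determined the reduced systems on $p$-groups of nilpotency class two.

By a theorem of Itô \cite{Ito}, a product of two abelian subgroups is metabelian. In this paper we deal with \emph{all} metabelian $2$-groups, with no bound on order, rank or nilpotency class. We prove in Theorem~\ref{main} that a simple fusion system on such a group (of order greater than $2$) belongs to one of
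\[\PSL_2(q),\ \PSL_3(q),\ G_2(q)\quad(q\text{ odd}),\qquad M_{12},\qquad \PSL_3(2^n),\ \Sp_4(2^n),\ \PSL_4(2^n),\ \PSU_4(2^n).\]
As an application we show in Theorem~\ref{real} that every fusion system on a metabelian $2$-group comes from a finite group. Thus three is the least derived length of a $2$-group which carries an exotic fusion system.

The second section collects tools from group theory. The basic observation is Lemma~\ref{dih}: the part of a subgroup $U$ which is moved by an inverted automorphism of odd order centralizes $U'$. In the third section we organize the essential subgroups of a minimal strongly closed subgroup into a graph. We show that this graph is connected, classify its edges and then determine the whole graph. The study of pairs of local subgroups goes back to Goldschmidt's amalgam method \cite{Goldschmidt}. The passage from nonnormal essential subgroups to dihedral and quaternion subgroups has a counterpart in \cite{AOV13,Oliver}. For the final identification we use \cite{Oliver} and \cite{vB} where they apply. The classification of the finite simple groups enters only in the last section, through \cite{BMOR}.

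All groups are finite and all fusion systems are saturated. Our reference for fusion systems is \cite{AKO}. Maps act on the right, $[x,y]:=x^{-1}x^y$ and $[x,y,z]:=[[x,y],z]$. The largest normal subgroup of odd order of $G$ is $\pcore(G)$. A group $A$ acts \emph{quadratically} on $V$ if $[V,A,A]=1$. A group $C_n\times C_n$ is called \emph{homocyclic} and denoted by $C_n^2$. In a metabelian group $S$ we use without comment the identities
\[[x,y,z][y,z,x][z,x,y]=1,\qquad [a,x,y]=[a,y,x]\quad(a\in\C_S(S')).\]

\section{General results}

We start with three known theorems.

\begin{Theorem}\label{se}\hfill
\begin{enumerate}[(i)]
\item \textup{(Aschbacher \cite{Asch})} Let $D$ be a normal set of involutions in a group such that the product of two distinct commuting elements of $D$ lies in $D$. If the commuting graph on $D$ is disconnected, then $\langle D\rangle$ has a strongly embedded subgroup.
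\item \textup{(Bender \cite{Bender}, Brauer--Suzuki)} Let $L$ be generated by involutions and have a strongly embedded subgroup. Then $L/\pcore(L)$ is $C_2$, $\SL_2(q)$, $\Sz(q)$ or $\PSU_3(q)$ with $q=2^n\ge4$. All involutions of $L$ are conjugate, and those in a Sylow $2$-subgroup are central in it. For every involution $t$, the elements of odd order inverted by $t$ generate $\pcore^2(L)$.
\item \textup{(Henke \cite[Theorem~5.6]{Henke})} Let $L$ be as in (ii) and let $V$ be a faithful $\FF_2L$-module. If $1\ne A\le L$ is an elementary abelian $2$-group with $|V:\C_V(A)|\le|A|$, then $L\cong\SL_2(|A|)$ and $V/\C_V(\pcore^2(L))$ is a natural module.
\end{enumerate}
\end{Theorem}

If a group $L$ with Sylow $2$-subgroup $\Sigma$ acts on an abelian $2$-group $V$ and $K:=\pcore^2(L)$, then Gaschütz's Theorem gives
\begin{equation}\label{gas}
\C_V(\Sigma)\le[V,K]\C_V(L),\qquad [V,K]\cap\C_V(K)\le[V,\Sigma].
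\end{equation}
Now let $L=\SL_2(q)$ with $q=2^n\ge4$, and let $V$ be a nontrivial irreducible $\FF_2L$-module with endomorphism field $\FF_r$, where $q=r^m$. By Steinberg's Theorem, $V$ is an $\FF_r$-form of a tensor product of $s$ distinct Galois conjugates of the natural module, and $m\mid s$. Hence $[V,\Sigma]$ is an $\FF_r$-hyperplane, $V$ has Loewy length $s+1$ under $\Sigma$, and $|V:\C_V(t)|\ge q$ for every involution $t$. Moreover, $H^1(L,V)=0$ unless $V$ is natural, in which case it has dimension $1$ over $\FF_q$ (see \cite{Alperin}). An abelian $2$-group all of whose $L$-composition factors are natural is a direct sum of natural modules (see \cite[Theorem~8.2]{Higman}).

\begin{Lemma}\label{dim}
Let $L$ be a perfect group generated by the conjugates of an involution $t$. If $[\pcore(L),L]$ acts nontrivially on an $\FF_2L$-module $V$, then $\dim[V,t]\ge4$.
\end{Lemma}
\begin{proof}
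We may assume that $V$ is faithful and irreducible. Choose $P\unlhd L$ of odd order and minimal subject to being noncentral. Then $P=[P,L]$ is an $r$-group for a prime $r$. If $P$ is abelian, then it is noncyclic. So $t$ induces a nontrivial even permutation on the homogeneous components of $V$ under $P$. These have dimension at least $2$, and the claim follows.

Otherwise $\Z(P)$ is cyclic and $P/\Z(P)$ is elementary abelian of order $r^{2m}$. Here $r^m\ge5$, as $\GL_2(3)$ is solvable. Thus $\dim V\ge 2r^m\ge10$. If $k\in P\setminus\Z(P)$ is inverted by $t$, then $\dim[V,t]\ge\frac12\dim[V,k]\ge\frac13\dim V>3$.
\end{proof}

\begin{Lemma}\label{comm}
Let $N_1\times N_2$ lie in a Sylow $2$-subgroup of a group $H$, with $N_1$ and $N_2$ strongly closed. Suppose that $\C_H(c_1c_2)\le\C_H(c_1)$ for all involutions $c_i\in N_i$. Then every conjugate $a$ of an involution of $N_1$ commutes with every conjugate $b$ of an involution of $N_2$.
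\end{Lemma}
\begin{proof}
As $a$ and $b$ are not conjugate, a Sylow $2$-subgroup of $\langle a,b\rangle$ is generated by $a$ and a conjugate $b'$ of $b$. After conjugation, $a\in N_1$ and $b'\in N_2$. So $ab'$ is the central involution of $\langle a,b\rangle$, and $b\in\C_H(ab')\le\C_H(a)$.
\end{proof}

Now we turn to metabelian groups.

\begin{Lemma}\label{dih}
Let $S$ be a metabelian $2$-group, $U\le S$ and $t\in\N_S(U)$. Let $k\in\Aut(U)$ have odd order, and suppose that in $\Out(U)$ the element $t$ is an involution which inverts $k$. Set $R:=[U,k]$ and $Y:=[R,t]$. Then the following holds:
\begin{enumerate}[(i)]
\item $R=YY^k$ centralizes $U'$. In particular $[R,U]\le\Z(R)$, $R'\le\Z(U)$ and $\C_R(Y)=Y\Z(R)$.
\item $t$ inverts $R'$, and $\C_R(k)=R'$.
\item If $e\in U$ centralizes $Y/R'$, then $e=ud$ with $u\in R$ and $d\in\C_U(k)\cap\C_U(R)$.
\item If $t$ centralizes $S'$, then $\C_U(k)$ centralizes $R$, $R/R'$ is elementary abelian and $k$ centralizes $\Phi(U)$.
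\end{enumerate}
\end{Lemma}
\begin{proof}
The groups $Y$ and $Y^k=[R,t^k]$ are normal in $R$, and $\langle t,t^k\rangle$ contains a $U$-conjugate of $k$. Hence $R=YY^k$. Both $Y$ and the $k$-invariant group $U'$ lie in $S'$. This gives (i).

The element $t$ centralizes $R/Y$ and inverts $Y$ modulo $\Z(R)$. So it inverts $R'=[Y,R]$. The same holds for $t^k$. Thus $k$ centralizes $R'$, and (ii) follows by coprime action on $R/R'$.

In (iii) write $e=ud$ with $u\in R$ and $d\in\C_U(k)$. Then $d$ centralizes $Y/R'$, hence $R/R'$. The homomorphism $R\to R'$, $v\mapsto[v,d]$ commutes with $k$, so it is trivial by (ii).

In (iv) both $t$ and $t^k$ centralize $U'$, and so does $k$. Thus $[R,\C_U(k)]\le R'$, and $\C_U(k)$ centralizes $R$ as before. Finally, $t$ both inverts and centralizes $Y/R'$.
\end{proof}

\begin{Lemma}\label{core}
In the situation of Lemma~\ref{dih} let $\Phi(R')\le Z_0\le R'$, let $u\in R$ with $u^2\in R'$, and set $H:=\{v\in R:[u,v]\in Z_0\}$. If $\Phi(H)\cap R'\le Z_0$, then $H$ is $k$-invariant.
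\end{Lemma}
\begin{proof}
We may assume $Z_0=1$. Set $u_i:=u^{k^i}$. Since $k$ centralizes $R'$, we have $[u,u_i]=[u,u_{-i}]$, i.\,e. $u_iu_{-i}\in H$. Therefore $[u,u_{2i}]=(u_iu_{-i})^2\in\Phi(H)\cap R'=1$. As $k$ has odd order, the abelian group $H$ contains $u_1$. Hence $H\le\C_R(u_1)=H^k$.
\end{proof}

\section{Metabelian $2$-groups}

In this section $\F$ is a simple fusion system on a metabelian $2$-group $S$ with $|S|>2$. We fix a minimal nontrivial strongly closed subgroup $T\le S$ and set $\Gamma:=\Aut_\F(T)$. Abelian strongly closed subgroups are normal in $\F$, so $T$ is nonabelian. It will turn out that $T=S$.

\subsection{Essential subgroups}

\begin{Definition}
A subgroup $U<T$ is \emph{essential} (relative to $T$) if $\lvert\N_T(U)\rvert$ is maximal among the $\F$-conjugates of $U$, and $\Aut_\F(U)$ is not generated by automorphisms which extend in $\F$ to larger subgroups of $T$. In this case $L_U/\Inn(U)$ denotes the subgroup of $\Out_\F(U)$ generated by the conjugates of the involutions of $\Out_T(U)$. We set $K_U:=\pcore^2(L_U)$ and $R_U:=[U,K_U]$.
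\end{Definition}

Notice that $\Gamma$ permutes the pairs $(U,L_U)$.

\begin{Lemma}\label{ess}\hfill
\begin{enumerate}[(i)]
\item If $U$ is essential, then every $\F$-conjugate of $U$ contains its centralizer in $T$, and $L_U/\Inn(U)$ has a strongly embedded subgroup.
\item Every $\F$-morphism between subgroups of $T$ is composed of restrictions of elements of $\Gamma$ and of the groups $K_U$.
\item $T$ is generated by the groups $R_U$. If $U\unlhd T$ is essential, then $T/U$ is elementary abelian.
\item No nontrivial normal subgroup of $T$ lies in all essential subgroups $U$ and is normalized by all $K_U$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Some morphism on $\N_S(U)$ maps $U$ to a fully normalized subgroup, and it maps $\N_T(U)$ onto the normalizer in $T$ of the image. So in (i) we may assume that $U$ is fully normalized. The first claim follows from the extension axiom.

Set $H:=\Out_\F(U)$ and $X:=\Out_T(U)$. Let $H_0<H$ be generated by the automorphisms which extend. Then $\Out_S(U)\le\N_H(X)\le H_0$. If $1\ne x\in X$ and $x^h\in\Out_S(U)$, then $h$ extends to the preimage of $\langle x\rangle$, so that $x^h\in X$ and $h\in H_0$. Let $D$ be the set of conjugates of the involutions of $X$. By Sylow's Theorem, $D$ contains the product of any two of its distinct commuting elements, and $x^h\in H_0$ only if $h\in H_0$. Thus $D\cap H_0\ne D$ is a union of components of the commuting graph, and Theorem~\ref{se}(i) applies.

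The Frattini argument gives $H=(L_U/\Inn(U))H_0$. Now (ii) follows by the usual induction in Alperin's Fusion Theorem. By (ii), essential subgroups exist, since $\Z(T)$ is not strongly closed. Also by (ii), the groups $R_U$ generate a strongly closed subgroup, which must be $T$. The involutions of $T$ generate $T$ for the same reason. So (iii) follows from Theorem~\ref{se}(ii). The $\Gamma$-conjugates of a subgroup as in (iv) would generate a proper strongly closed subgroup of $T$.
\end{proof}

Let $U$ be essential, $K:=K_U$, $R:=R_U$ and $t\in\N_T(U)\setminus U$ with $t^2\in U$. Then $K$ is generated by automorphisms $k$ as in Lemma~\ref{dih}. Hence $R$ centralizes $U'$, and $R$ is generated by the $K$-conjugates of $[R,t]$. A $K$-invariant section which is centralized by $t$ is centralized by $K$. The actions of $U$ and $K$ commute on every invariant section which is centralized by $R$, for instance on $U'$, $\Z(R)$ and $R/R'$. Consequently, for $e,e'\in U$,
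\begin{equation}\label{equi}
R\to\Z(R),\ u\mapsto[u,e,e']\quad\text{is a $K$-homomorphism, and it is trivial if it is trivial on }R\cap T'.
\end{equation}

\begin{Proposition}\label{ST}
If $\Out_\F(T)$ has a normal $2$-complement, then $S=T$.
\end{Proposition}
\begin{proof}
If $\Out_S(T)\ne1$, then an epimorphism $\Out_\F(T)\to C_2$ yields an epimorphism $\lambda:S\to C_2$ with $T$ in its kernel. Every morphism of $\F$ agrees modulo $T$ with one whose domain contains $T$ (see \cite[Theorem~5.14]{CravenBook}). So $\lambda$ is constant on $\F$-classes, contrary to $\pcore^2(\F)=\F$.

Hence $S=T\C_S(T)$, and $\Aut_S(P)=\Aut_T(P)$ for all $P\le T$. It follows that the full subcategory of $\F$ on the subgroups of $T$ is saturated, and therefore weakly normal. By Craven's Theorem \cite{Craven}, its subsystem $\pcore^{2'}$ is normal in $\F$. Since $\F$ is simple, $T=S$.
\end{proof}

We call essential subgroups $U$ and $V$ \emph{linked} if they are conjugate in $T$, or $R_U\nleq V$, or $R_V\nleq U$.

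\begin{Proposition}\label{conn}
The graph of linked essential subgroups is connected.
\end{Proposition}
\begin{proof}
Let $\mathcal E_1,\ldots,\mathcal E_r$ be its components and $T_a:=\langle R_U:U\in\mathcal E_a\rangle\unlhd T$. Let $U\in\mathcal E_a$ and $b\ne a$. Then $T_b\le U$, so we can choose $t\in T_a$ above. In particular $T_a$ is nonabelian. Since $T_a$ lies in all members of $\mathcal E_b$, the group $T_b$ centralizes $T_a'$. Now Lemma~\ref{dih}(i),(iii) shows that $[R_U,T_b]\le T_a'$ and that $K_U$ centralizes $T_b'$. By Lemma~\ref{ess}(iv) we get $[T_a,T_b]\le T_a'\cap T_b'=1$. If $T_a^s=T_b$ for some $s\in S$, then the elements $x^{-1}x^s\in S'$ with $x\in T_a$ would not commute. Hence $\Gamma$ induces a permutation group $\Pi$ of odd order on the components.

The group $T/\Z(T)$ is the direct product of the images of the $T_a$. For $\Z(T)\le P\le T$ let the \emph{coordinate} $P_a\le T_a\Z(T)$ be the preimage of the $a$-th projection of $P$, and set $\widehat P:=\prod_aP_a$. Suppose that $\C_T(P)\le P\le U\in\mathcal E_a$ and $g\in K_U$. Then $\widehat P\le U$. Since $T_b^g$ centralizes $U\cap T_a$, we have $[T_b,g]\le\Z(U)\cap T_a\le P$. Therefore
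\[(P^g)_a=(P_a)^g,\qquad(P^g)_b=P_b\quad(b\ne a),\qquad\widehat{P^g}=(\widehat P)^g.\]

Now let $U\in\mathcal E_a$, $V\in\mathcal E_b$ with $a\ne b$, and $P:=U\cap V$. We apply these formulas along a factorization as in Lemma~\ref{ess}(ii). By induction, every $\F$-conjugate $Q$ of $P$ satisfies $Q=\widehat Q$ and has exactly two proper coordinates. These are coordinates of $\F$-conjugates of $U$ and $V$, whence $\C_T(Q)\le Q$. Moreover, every morphism defined on a group $Q^*$ with $Q\le Q^*\le T$ extends to $\widehat{Q^*}$. It permutes the orders of the coordinates of $Q$ and of $Q^*$ by one and the same element of $\Pi$.

Choose $Q$ fully normalized and write $\Out_T(Q)=N_1\times N_2$ according to the two proper coordinates. An element of $\Pi$ cannot interchange these two coordinates. We apply the extension axiom to $Q^*=Q\langle c\rangle$. For $c\in N_i$ it shows that $N_i$ is strongly closed in $\Out_\F(Q)$. For $c=c_1c_2$ it shows that the centralizer of $c$ normalizes $\langle c_1,c_2\rangle$, and so centralizes $c_1$. Thus Lemma~\ref{comm} applies. Transporting back to $P$, we see that $K_U$ and $K_V$ commute in $\Out(P)$. Hence $K_V$ normalizes the image of $K_U$ in $\Aut(P)$, and so it normalizes $[P,K_U]=R_U$.

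Now $T_a\cap\prod_{b\ne a}T_b\le\Z(T)$ is normalized by all $K_U$. So $T=T_1\times\ldots\times T_r$, and every morphism between $\F$-centric subgroups induces a well-defined element of $\Pi$. As $\pcore^{2'}(\F)=\F$, we get $\Pi=1$ from \cite[Theorem~I.7.7]{AKO}. Then $T_1$ is strongly closed and $r=1$.
\end{proof}

\subsection{Pairs of normal essential subgroups}

The results on nodes in this subsection hold for every metabelian $2$-group $T$.

\begin{Definition}
A \emph{node} of $T$ consists of a subgroup $U\unlhd T$ with $\C_T(U)\le U$ and a group $L\le\Aut(U)$ with Sylow $2$-subgroup $\Aut_T(U)$, such that $L/\Inn(U)$ is dihedral of order $2r$ with $r>1$ odd, or is $\SL_2(2^n)$ with $n\ge2$. We set
\[q:=|T:U|,\quad K:=\pcore^2(L),\quad R:=[U,K],\quad Y:=[R,T],\quad Z:=R'.\]
For a node $i$ these symbols get the index $i$.
\end{Definition}

The remarks leading to \eqref{equi} apply to nodes. A node passes to $T/N$ whenever $N\unlhd T$ lies in $U$ and is centralized by $K$. For $q=2$, a \emph{natural} module is a four-group on which $K$ acts nontrivially. We fix $k\in K$ of order $r$ or $q+1$, respectively, which is inverted modulo $\Inn(U)$ by an element of $T$.

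\begin{Lemma}\label{node}
For every node and every $t\in T\setminus U$ the following holds:
\begin{enumerate}[(i)]
\item $\ov R:=R/\Z(R)=\ov Y\times\ov Y^k$ and $\ov Y=[\ov R,t]$. Moreover, $K$ centralizes $Z$. If $q\ge4$, then $\ov R$ is a direct sum of natural modules and $Z\le\Z(T)$.
\item $\C_U(Y)=Y\C_U(R)$. In particular $\Z(R)$ centralizes $T'$, and $\C_U(T')$ acts on $R$ like a subgroup of $Y$.
\item If $\C_T(T')\nleq U$, then $K$ centralizes $\Phi(U)$, $[R,U]\le Z$ and $R/Z$ is elementary abelian.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $\Aut_T(U)$ and its $k$-conjugate generate $L$, the group $R=YY^k$ is a product of two abelian normal subgroups. So $\ov R=\ov Y\times\ov Y^k$ and $\Z(R)=(Y\cap\Z(R))(Y\cap\Z(R))^k$. For $q=2$ the rest of (i) follows from Lemma~\ref{dih}.

Let $q\ge4$. A minimal submodule $V\le\ov R$ is nontrivial by \eqref{gas}, and $[V,T]\cap[V,T]^k=1$. Hence $V$ is natural, and the direct decomposition passes to $\ov R/V$. By induction all composition factors are natural. So $\ov R$ is a direct sum of natural modules and $T$ centralizes $\ov Y$. Then $T$ centralizes $Z=[Y,R]$, and so does $K$.

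Let $e=ud$ centralize $Y$, where $u\in R$ and $d\in\C_U(k)$. Then $d$ centralizes $R/Z$ and $\Z(R)$. As in Lemma~\ref{dih}(iii) it centralizes $[R,k]$, hence $R=[R,k]\Z(R)$. Thus $u\in Y\Z(R)$. This proves (ii). Part (iii) follows from Lemma~\ref{dih}(iv).
\end{proof}

\begin{Lemma}\label{mod}
Let $V=[V,K]\ne1$ be an $L$-invariant abelian section of $U$ which is centralized by $R$. Let $A\le T$ with $A\nleq U$.
\begin{enumerate}[(i)]
\item $|V:\C_V(A)|\ge q$. If $|V:\C_V(A)|\le|AU:U|$, then $AU=T$, $V/\C_V(K)$ is natural, $\C_V(K)\le\C_V(A)$ and $U$ centralizes $V$.
\item If $A$ acts quadratically and $A\cap U$ acts trivially on $V$, then $\C_V(a)=\C_V(A)$ for all $a\in A\setminus U$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Every noncentral chief factor contributes at least $q$ to $|V:\C_V(A)|$. So (i) follows from Theorem~\ref{se}(iii), since the actions of $U$ and $K$ commute.

In (ii) we may assume $|AU:U|\ge4$. Choose $g\in K$ such that $aa^g$ has order $q+1$ modulo $\Inn(U)$. By Dickson's list, $\langle A,a^g\rangle$ and $\langle a,A^g\rangle$ cover $\SL_2(q)$. So their images in $\Aut(V)$ contain that of $K$. Write $v\in\C_V(a)$ as $v=v_1v_2$ with $v_1\in[V,A]$ and $v_2\in[V,a^g]$. Then $\langle a,A^g\rangle$, and hence $g$, centralizes $v_2$. Thus $v_2\in[V,a]$ and $v\in[V,A]\le\C_V(A)$.
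\end{proof}

\begin{Lemma}\label{cyc}
Let $(U,L)$ be a node, or let $U\unlhd T$ be essential and $L=L_U$. If $[T,x]$ is cyclic for some $x\in T\setminus U$, then $L/\Inn(U)\cong S_3$, and $R$ is homocyclic or $Q_8$.
\end{Lemma}
\begin{proof}
The element $x$ is a transvection on $U/\Phi(U)$, so Theorem~\ref{se}(iii) applies. By Lemma~\ref{dih}(i), $R$ is metacyclic. A metacyclic $2$-group with an automorphism of order $3$ is homocyclic or $Q_8$ by \cite[Lemma~1]{Mazurov}.
\end{proof}

\begin{Lemma}\label{sym}
Let $1$ be a node, and let $U_2$, $K_2$, $R_2$ belong to a node or to a normal essential subgroup. If $R_2\nleq U_1$, then $R_1\nleq U_2$.
\end{Lemma}
\begin{proof}
Assume $R_1\le U_2$. As $R_1$ centralizes $[T',R_1]\le U_1'$, we get $[R_2,R_1,R_1]=1$ from \eqref{equi}. The $K_1$-conjugates of $[R_1,R_2]$ generate $R_1$. So $R_1$ is abelian and centralizes $T'$. By Lemma~\ref{dih}(iii), $[R_1,R_2]\le R_2'\le\Z(U_2)$. Hence $P:=U_1\cap U_2$ centralizes $R_1$. For $v\in R_2\setminus U_1$ the group $[R_1,v]$ is inverted and centralized by $v$. So $R_1$ is elementary abelian, and $K_1$ centralizes $\Phi(P)$.

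Choose $k\in K_2$ as in Lemma~\ref{dih} such that $R:=[U_2,k]\nleq U_1$. Set $H:=R\cap U_1\le P$ and $Z_0:=\C_{R'}(K_1)$. By Lemma~\ref{mod}(ii), applied to $R_1/\C_{R_1}(K_1)$, there is $r\in R_1$ such that $H=\{v\in R:[r,v]\in Z_0\}$. Write $r=ud$ as in Lemma~\ref{dih}(iii). Then $u^2=d^{-2}\in R'$. By Lemma~\ref{core}, $H$ is $k$-invariant. But $H$ contains $R\cap T'$, so $H=R$. Contradiction.
\end{proof}

We call two nodes $1$ and $2$ \emph{adjacent} if $R_2\nleq U_1$. For such an \emph{edge} we set $N_1:=R_1\cap U_2$ and $N_2:=R_2\cap U_1$. Since $[T',N_2]\le Z_2\le\Z(U_2)$, \eqref{equi} gives
\begin{equation}\label{iso}
[R_1,N_2,U_1\cap U_2]=1.
\end{equation}
Let $V_i$ be the largest $K_i$-invariant subgroup of $N_i$. Let $Z_{12}\le U_1\cap U_2$ be the largest normal subgroup of $T$ which is centralized by $K_1$ and $K_2$. It centralizes $R_1$ and $R_2$. The next result, applied to $T/Z_{12}$, is the heart of the paper.

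\begin{Proposition}\label{edge}
Let $1$ and $2$ be adjacent nodes with $Z_{12}=1$. Then $T=R_1U_2=R_2U_1$, and up to the order of the nodes one of the following holds:
\begin{enumerate}[(1)]
\item $q_1=q_2$, and for $i=1,2$ the group $R_i$ is abelian and $R_i/\C_{R_i}(K_i)$ is natural.
\item $q_1=q_2=2$, $R_1\cong C_4^2$ and $R_2\cong Q_8$.
\item $q_1=q_2^2$, $R_1$ is the natural $\Omega_4^-(q_2)$-module, $N_2=Y_2$ and $|Z_2|=q_2$.
\item $q_1=q_2$, $R_1$ is abelian, and $N_2/Y_2$ is a nonzero hyperplane of the $\FF_{q_2}$-space $R_2/Y_2$. The group $W:=[R_1,N_2]$ is a direct sum of natural modules, $Z_2\le W$, and $R_1/W$ is natural.
\item $R_1$ and $R_2$ are nonabelian, $[V_1,V_2]=1$, and for $\{i,j\}=\{1,2\}$ we have
\[\Z(R_i)<V_i=\{x\in R_i:[x,U_i,K_i]=1\},\qquad\C_{R_i}(V_i)\le V_i,\qquad[R_i,[V_j,K_j],K_i]\ne1.\]
\end{enumerate}
In cases (3) and (4) we also have $T=R_1R_2$, $N_1=Y_1=Y_2$ and $\C_T(R_2)=Z_2$.
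\end{Proposition}
\begin{proof}
\textbf{Case~1:} $R_1$ and $R_2$ are abelian.\\
By Lemma~\ref{node}(ii), $N_1$ centralizes $R_2$ and $N_2$ centralizes $R_1$. Lemma~\ref{mod}(i) gives $q_1\le|R_1:N_1|\le q_2\le|R_2:N_2|\le q_1$, and (1) follows.

\textbf{Case~2:} $A:=R_1$ is abelian and $R:=R_2$ is nonabelian.\\
Write $Y:=Y_2$, $Z:=Z_2$, $B:=N_1$ and $X:=R/Y$. As $A$ centralizes $T'$, Lemma~\ref{node}(iii) applies to node $2$. Moreover, $Z\le\Z(T)$, and $B$ acts on $R$ like a subgroup of $Y$.

If $[\Z(R),K_2]\ne1$, then the argument of Case~1 applies to $A$ and this group. Then $T$ acts quadratically on $A$, so $[A,R]\le\Z(R)$ and $R$ is abelian. Hence $K_2$ centralizes $\Z(R)$, and $\Z(R)\le Y$ by \eqref{gas}. For every $n\in T\setminus U_2$ the map $x\mapsto[n,x]$ now induces an isomorphism $X\to\ov Y$. We identify $T/U_2$ with $\FF_{q_2}$ and regard $X$ as an $\FF_{q_2}$-space, so that $[n,x]\Z(R)$ depends only on the product $nx$. The expression $[n,x,x']\in Z$ is symmetric in $x$ and $x'$. Since $K_2$ centralizes $\Z(U_2)\ge\Z(T)$ and $Z_{12}=1$, we have $\C_{U_1}(K_1)=1$.

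\textbf{Case~2(a):} $X_0:=N_2/Y\ne1$.\\
Let $x_0\in N_2\setminus Y$ and $V:=[A,x_0]$. This group is $K_1$-invariant, $N_2$ centralizes it by \eqref{iso}, $R$ acts quadratically on it, and $|V:\C_V(R)|=|A:B|$. The group $[U_1',x_0]\le Z\le\Z(T)$ is $K_1$-invariant, hence trivial.

Fix $n\in A\setminus B$. Given $s\in U_1$ and $x_1\in N_2$, choose $x\in R$ with $[n,x]\equiv[s,x_1]$ modulo $\Z(R)$. Then $[n,x_0,x]=[s,x_1,x_0]=1$, so $x\in N_2$ by Lemma~\ref{mod}(ii). Thus $X_0$ is invariant under the scalars $s/n$ with $s\in U_1$. This gives
\[|X:X_0|\ge|U_1U_2:U_2|\ge|A:B|.\]
By Lemma~\ref{mod}(i), $V$ is natural, $T=RU_1$ and $|X:X_0|=|A:B|=q_1$. Then $T=U_1U_2$, so $q_2=q_1=:q$ and $X_0$ is a hyperplane. Also $W$ is a sum of natural modules, $\C_T(W)=U_1$ and $\C_Y(N_2)=W\Z(R)$.

Since $W$ is elementary abelian, $\Phi(A)\le B$ centralizes $N_2$. So it acts on $R$ like a subgroup of $W$, and $[n,x,x]=[n^2,x]^{-1}\in W$ for all $n\in A$ and $x\in R$. These elements generate $Z$ together with $[W,R]$. Hence $Z\le W$, and $R$ centralizes $B/W$. Set $C/W:=\C_{A/W}(K_1)$. By Lemma~\ref{mod}(i) and \eqref{gas}, $A/C$ is natural and $C\le B=[A,R]=Y$. The group $U_1$ centralizes $C$, because $[C,U_1]\le\C_A(K_1)=1$. So $C\le W\Z(R)$, with equality as both groups have index $q$ in $Y$. Now $T=RU_1$ centralizes $\Z(R)$, and \eqref{gas} gives $C=W$. Thus $\Z(R)=\C_W(R)=Z$, and (4) holds.

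\textbf{Case~2(b):} $N_2=Y$.\\
If $|X|=2$, then $R\cong Q_8$ and $[A,R]\cong C_4$. So (2) holds by Lemma~\ref{cyc}. Let $|X|\ge4$, so that $q_1\ge4$. Let $V\le A$ be a minimal $L_1$-invariant subgroup.

Assume $V\le B$. Then $|V:\C_V(R)|\le|\ov Y|=|X|$. So $V$ is natural, $|X|=q_1$, and $V$ acts on $R$ like the whole of $Y$. Identify $X$, $V/\C_V(R)$ and $Z=[V,R]$ with $\FF_{q_1}$ such that $[v,x]=vx$. For $n\in A\setminus B$ symmetry gives $[n,x,x']=cxx'$ with $c\ne0$. But $[n,x,x]=[n^2,x]^{-1}$ is $\FF_{q_1}$-linear in $x$. Contradiction.

Hence $V\nleq B$, $[V,R]$ covers $\ov Y$, and $[V,R,R]=Z$. Since $[V,T]\le B$ and $T$ centralizes $\ov Y$, the group $R$ centralizes $[V,T,T]$. The Sylow normalizer of $\SL_2(q_1)$ is transitive on the involutions of $T/U_1$, so $[V,T,T,T]=1$. Therefore $V$ has dimension $4$ over its endomorphism field $\FF_r$, and $q_1\le r^2$. A nonquadratic four-subgroup of $X$ acts freely on $V$. So $\C_V(R)=Z$ has order $r$ and $V\cap B=[V,R]$ has order $r^3$. This gives $|X|=r^2=q_1$, and $V$ is the natural $\Omega_4^-(r)$-module.

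For $n\in V\setminus B$ the map $(x,x')\mapsto[n,x,x']$ is a nondegenerate alternating $\FF_r$-form on $X\cong\FF_r^2$. Every $\lambda\in\FF_{q_2}$ is self-adjoint for this form. So $\lambda$ is $\FF_r$-linear and $\lambda^2=\det\lambda\in\FF_r$. Hence $q_2=r$ and $A=VB$. Now $R$ centralizes $A/V$, so $A=V$. Finally $Y=[A,R]=B$ and $\Z(R)=Z$. Thus (3) holds.

In cases (3) and (4) set $D:=\C_T(R)$. Then $U_2=RD$ by Lemma~\ref{dih}(iv), so $T=ARD$ and $Y_1=Y$. As $D$ centralizes $Y$, it lies in $U_1$, and it centralizes $A$ by Lemma~\ref{node}(ii). The group $K_1$ normalizes $\C_T(A)=AD$ and centralizes its commutator subgroup. So $D$ is abelian and $D\le\Z(T)$. Now \eqref{gas} yields $AD=A$, i.\,e. $D=Z$.

\textbf{Case~3:} $R_1$ and $R_2$ are nonabelian.\\
Here $Z_1Z_2\le[R_1,R_2]$ and $Z_1\cap Z_2=1$. So $[Z_2,R_1]=1$, and $Z_2\le\Z(T)$ is elementary abelian. The group $W_1:=\langle Z_2^{K_1}\rangle\le\Z(U_1)\cap R_1$ is elementary abelian and not centralized by $K_1$. Define $W_2$ symmetrically.

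Assume that $w\in W_1\setminus U_2$. Then Lemma~\ref{node}(iii) applies to node $2$. For $n\in R_1\setminus U_2$ the group $\langle w,n\rangle$ acts quadratically on $R_2/Z_2$. So $n$ and $w$ have the same fixed points there by Lemma~\ref{mod}(ii). It follows that $[R_2,R_1,R_1]\le Z_1\cap Z_2=1$ and $R_1$ is abelian. Hence $W_1\le U_2$, and $W_1$ acts on $R_2$ like a noncentral subgroup of $Y_2$. The same holds with the indices interchanged.

Assume next that $x\in W_1^g\setminus U_1$ for some $g\in K_2$. Then $[x,N_1]\le[W_1,N_1R_2]^g\le Z_2$. For $n\in R_1$ we have $[x,n]^2=[x,x^n]\in Z_2$ and $n^2\in N_1$. Thus $[x,n,n]\in Z_1\cap Z_2=1$. Choose $w\in W_2\setminus\C_T(R_1)$. It acts on $R_1$ like $[x,n]$ for some $n\in R_1\setminus N_1$. So $n$ centralizes $w$, contrary to Lemma~\ref{mod}(ii) for $[W_2,K_2]$.

Therefore $[W_1,K_2]\le V_2$, and we find $x_0\in[V_2,K_2]$ with $[R_1,x_0]\nleq\Z(R_2)$. Set $V:=[R_1,x_0]Z_1/Z_1$. Then $V=[V,K_1]\ne1$, and $R_2$ centralizes $[N_1,x_0]\le U_2'$. Hence
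\[q_1\le|V:\C_V(R_2)|\le|R_1:N_1|\le q_2.\]
By symmetry we have equality, so $T=R_1U_2=R_2U_1$. By Lemma~\ref{mod}(i), $K_1$ does not centralize $[n,x_0]$ for any $n\in R_1\setminus U_2$. So the $K_1$-invariant group $\{n\in R_1:[n,U_1,K_1]=1\}$ lies in $V_1$.

Conversely, $U_1=R_1(U_1\cap U_2)$, and $[V_1,U_1\cap U_2]Z_1/Z_1$ is $K_1$-invariant and centralized by $R_2$. Thus $[V_1,U_1,K_1]=1$. By symmetry $[V_1,V_2]\le Z_{12}=1$. Finally, the $K_2$-invariant group $\C_{R_2}(V_2)\ge\Z(R_2)$ centralizes $V$. So it lies in $U_1$, hence in $V_2$. This proves (5).
\end{proof}

The \emph{type} of an edge is its case number in $T/Z_{12}$. In an edge of type (3) or (4) we call node $2$ \emph{special}. For such an edge, \eqref{gas} gives the following in $T$ itself:
\begin{equation}\label{spec}
U_2=R_2Z_{12},\quad\C_T(R_2)=Z_2Z_{12},\quad Z_2\le\Z(T),\quad Y_1=Y_2=[R_1,R_2],\quad|R_1:Y_1|=q_2.
\end{equation}
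Moreover, $K_2$ centralizes $\C_T(R_2)$. For type (3) we have $R_1\cap Z_{12}=1$ by Lemma~\ref{node}(i) and the vanishing of $H^1$. For type (2) we have $R_2\cong Q_8$ and $R_1\cong C_4^2$ in $T$ by Lemma~\ref{cyc}.

\begin{Lemma}\label{nb}
Let $1$ and $3$ be neighbors of a node $2$.
\begin{enumerate}[(i)]
\item If the edge $(1,2)$ has type (5), then so has $(3,2)$, and $U_3=U_1$.
\item Let $2$ be special in $(1,2)$. Then $2$ is special in $(3,2)$. Every neighbor $j$ of $1$ is special or has $R_j\cong Q_8$, and $U_j=U_2$.
\item If in (ii) $U_3\ne U_1$, then $R_2\cap U_3\ne R_2\cap U_1$, $|R_2:Y_2|=q_2^2$ and $|Z_2|=q_2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A node satisfies $|R:\Z(R)|>q^2$ exactly if it is special or its edge has type (5). In the first case $K$ centralizes $U'$, and in the second case it does not. This proves the first claims in (i) and (ii).

In (i) the group $V_2$ is the same for both edges. Set $V:=[V_2,K_2]$. By \eqref{equi}, $U_2$ centralizes $[V,U_2]$. So $[V,U_2,T]\le[T',R_3]\le Z_3$. By \eqref{iso}, $U_1=R_1(U_1\cap U_2)$ centralizes $[V,R_1]$. Since $[V,R_3]\le[V,R_1][V,U_2]$, the group $U_1$ centralizes $[V,R_3]Z_3/Z_3$, on which $K_3$ acts nontrivially. Hence $U_1\le U_3$, with equality by symmetry.

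In (ii) the chief factors of node $1$ show that $1$ is the first node in an edge $(1,j)$ of type (2), (3) or (4), and that $q_j=q_2$. In particular $j$ is not adjacent to $2$, so $R_2\le U_j$. If $Z_{12}\nleq U_j$, then $Y_j\le Z_{12}\Z(R_j)$. Then $R_j$ acts quadratically on $R_1/\C_{R_1}(K_1)$, which is false. So $U_2=R_2Z_{12}=U_j$.

In (iii) we have $U_i=\C_T(Y_2)$ for type (3), and $U_i=\C_T([T,R_2\cap U_i])$ for type (4) by \eqref{iso} and \eqref{spec}. So $R_2\cap U_i$ determines $U_i$. We may assume that both edges have type (4). Then $R_2/Y_2$ has two distinct hyperplanes which are totally isotropic for $[n,x,x']$. Their intersection lies in the radical, so it is trivial. Hence the dimension is $2$. The commutators $[n,x,x']$ with $x$ and $x'$ on these two lines depend only on a product in $\FF_{q_2}$, so $|Z_2|=q_2$.
\end{proof}

\subsection{The remaining essential subgroups}

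We return to the strongly closed subgroup $T$. From now on a node is one with $U$ essential and $L\le L_U$.

\begin{Proposition}\label{nonnormal}
Let $U$ be essential and not normal in $T$. Set $T_1:=\N_T(U)$, $q:=|T_1:U|$, $R:=R_U$, $C:=\C_R(K_U)$, $A:=T'$, $N:=A\cap T_1$, $B:=A\cap U$ and $Y:=[R,N]$. Then $L_U/\Inn(U)\cong\SL_2(q)$, $R/C$ is natural, and $B$, $N$, $Y$ and $R'=[Y,R]$ are normal in $T$. Let $x\in R\setminus Y$.
\begin{enumerate}[(i)]
\item If $q=2$, then $R\cong C_2^2$ or $Q_8$, and $[T,x]=\langle[x,g]\rangle$ for every $g\in T\setminus UA$.
\item If $q\ge4$, then $|T:T_1|=2$, $[A,T]\le B$ and $[Y,T]\le R'$. For $g\in T\setminus T_1$ the map $x\mapsto n_x:=[x,g]$ induces an isomorphism $R/Y\to A/B$. Moreover, $n_x^2\in Y$, and $[n_x,g]\in Y\setminus C$ for some $x$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Choose $s\in\N_T(T_1)\setminus T_1$ with $s^2\in T_1$. Then $U^s\le UA\cap T_1=UN$, so $N\nleq U$. By Lemma~\ref{dih}(iv), $K:=K_U$ centralizes $\Phi(U)$, $[R,U]=R'=[Y,R]$, and $R/R'$ is elementary abelian. Conjugate elements of $T$ act in the same way on $A$. Hence $[R^s,n]=[R,n]$ for $n\in A$, and $(R^s)'=R'$.

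Assume $R\le U^s$. Pick $en\in U^s$ with $e\in U$ and $n\in N\setminus U$. Then $[R^s,n]=[R,n]\le(U^s)'$ is centralized by $K^s$. This forces $n\in U^s$. But then $[R,n]\le R'$, which is absurd.

So $R\nleq U^s$ and $|R^sU:U|=|R:R\cap U^s|>1$. As $R^s$ centralizes $(R\cap U^s)/R'$, Theorem~\ref{se}(iii) applies to $R/R'$. Thus $L_U/\Inn(U)$ is a group $\SL_2(2^n)$ with Sylow subgroup $R^sU/U$, and $R/C$ is natural. This group contains all involutions of $T_1/U$, and every extension of it by $C_2$ splits. Hence $T_1=R^sU=NU$. Also $C\le Y$, and $[n,x]\in Y\setminus C$ for all $n\in N\setminus B$.

We claim that $\C_{A/B}(x)=N/B$. Otherwise this $U$-invariant group contains a coset $aB$ with $a\notin N$ and $[a,U]\le N$. For $e\in U$ the element $[a,e,x]=[a,x,e]\in U'$ is centralized by $K$. So $[a,e]\in B$ and $a\in N$, a contradiction.

It follows that $B=\C_A(R)$ if $R'=1$, and $B=\{a\in A:[a,R,R]=1\}$ otherwise. Hence $B$, $N$, $Y$ and $R'$ are normal in $T$. If $g\in T$ and $[x,g]\in B$, then $[g,e,x]\in U'$ for all $e\in U$ by the Jacobi identity. So $[g,e]\in B$. This shows
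\begin{equation}\label{inB}
[x,g]\in B\iff g\in T_1.
\end{equation}

Let $q=2$. Then $R\cong C_2^2$ or $Q_8$, and $x^2\in\Z(T)$. So $x$ inverts $[T,x]$. The group $A/B[A,x]$ has order $\lvert\C_{A/B}(x)\rvert=2$. By \eqref{inB}, the homomorphism $g\mapsto[x,g]B[A,x]$ has kernel $UA<T$. Hence for $g\notin UA$ and $a:=[x,g]$ we have $A=\langle a\rangle B$. As $[B,x]\le R'\le\Phi(Y)$, we get $[A,x]=\langle a^2\rangle\ge Y$ and $[T,x]=\langle a\rangle$.

Let $q\ge4$, $T_2:=\{g\in T:[R,g]\le N\}$ and $g\in T_2\setminus T_1$. By \eqref{inB}, $x\mapsto n_x$ induces an isomorphism $R/Y\to N/B$. Squaring $x^g=xn_x$ gives $n_x^2\equiv[n_x,x]^{-1}$ modulo $R'$. Since $K$ centralizes $\Phi(B)$, the coset $n_xB$ determines $xY$ independently of $g$. So $|T_2:T_1|=2$ by \eqref{inB}. Write $g^2\in Un_0$ with $n_0\in N$. From $[x,g^2]=n_x^2[n_x,g]$ we obtain $[n_x,g]\equiv[n_xn_0,x]$ modulo $C$. As $q\ge4$, this lies outside $C$ for some $x$. In particular $g\notin A$. Thus $A\cap T_2=N$, which forces $A=N$ and $T_2=T$. Now $[A,T]\le B$ and $[Y,T]=[A,T,R]\le R'$.
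\end{proof}

We call an essential subgroup $U$ \emph{thin} if $R_U\cong C_2^2$ or $Q_8$. Whether $U$ is normal or not, we then fix $x\in R_U\setminus T'$. The group $[T,x]=\langle a\rangle$ is cyclic and inverted by $x$, and $x^T=x\langle a\rangle$. The normal closure of $R_U$ is $\Delta:=\langle x,a\rangle$. The involution $z\in\langle a\rangle$ is the only involution in $\Delta\cap\Z(T)$. If $R_U\cong C_2^2$, then $U=\C_T(x)$ and $z\notin\Phi(U)$. If $R_U\cong Q_8$, then $U$ is the centralizer of $x$ modulo $\langle z\rangle$, and $K_U$ centralizes $\Z(U)$.

\begin{Lemma}\label{thinsym}
Let $U$ be thin and let $U_1\unlhd T$ be essential. If $x\in U_1$, then $U$ and $U_1$ are not linked.
\end{Lemma}
\begin{proof}
Otherwise $R:=[U_1,k]\nleq U$ for some $k\in K_{U_1}$ as in Lemma~\ref{dih}. The image of $[R,x]$ in $R/R'$ is cyclic and $k$-invariant, hence trivial. So $[R,x]\le R'\cap\langle a\rangle\le\langle z\rangle$. Thus $R_U\cong C_2^2$, and $H:=R\cap U$ has index $2$ in $R$. Write $x=ud$ as in Lemma~\ref{dih}(iii). Lemma~\ref{core} with $Z_0:=\C_{R'}(K_U)$ shows that $H$ is $k$-invariant, contrary to $R=[R,k]$.
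\end{proof}

Here, and in what follows, links are understood to join nonconjugate subgroups.

\begin{Proposition}\label{allnodes}
Every nonnormal essential subgroup is thin. If $U\unlhd T$ is essential, then $|T:U|=2$ or $L_U/\Inn(U)\cong\SL_2(|T:U|)$. In particular $K_U$ is generated by the groups $K$ of the nodes on $U$.
\end{Proposition}
\begin{proof}
\textbf{Step~1.} Let $U$ be as in Proposition~\ref{nonnormal}(ii). We show that $T_1$ contains $R_j$ for every node $j$, and $R_V$ for every nonnormal essential $V$. Let $g\notin T_1$ lie in such a group. Then $[R,g]B/B$ is elementary abelian of order $q\ge4$. So $V$ is not thin. If $V$ is as in (ii), then $[\N_T(V),g]\le[A,T]\le B$ and $|T:\N_T(V)|=2$, which is again impossible.

Hence $g\in R_j$. Then $Z_j$ contains an element $y=[n_x,g]\in Y\setminus C$, and so it contains $[y,R]=R'$. We factor out $R'$, so that $Y\le\Z(T)$ and $[A,R,R]=1$. For $x\in R\cap U_j$ we get $[g,x,x]=1$ from \eqref{equi}. So $R\cap U_j=Y$ and $q_j\ge4$. As $R_j$ is nonabelian, $|[\ov R_j,x]|\ge4$ for $x\in R\setminus Y$ by Lemma~\ref{node}(i). But $[T,x]\le\langle n_x\rangle Y$ and $n_x^2\in Y$. Contradiction.

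\textbf{Step~2.} Let $U\unlhd T$ be essential with $|T:U|\ge4$, and set $G:=L_U/\Inn(U)$. Call $U$ \emph{bad} if $\pcore(G)\nleq\Z(G)$. If $U$ is not bad, then $G$ is $\SL_2(q)$, $\Sz(q)$ or $(\mathrm{P})\SU_3(q)$, and $T/U$ is the center of a Sylow $2$-subgroup $\Sigma$ of $G$. After passing to a fully normalized conjugate of $U$, the group $\Sigma$ is induced by $S$. So $[V,\Sigma,\Sigma']=1$ for every chief factor $V$ of $L_U$ on $U$. This excludes $\Sz(q)$, whose elements of order $4$ have a Jordan block of size $4$ on every nontrivial irreducible module. The unitary group is generated by its subgroups $\SL_2(q)$ containing $T/U$. So if $U$ is not bad, then $R_U$ is generated by groups $R_j$ of nodes on $U$.

\textbf{Step~3.} Assume that $U$ is bad. By coprime action, $T/U$ acts nontrivially on the centralizer in $\pcore(G)$ of some hyperplane of $T/U$, and then of every hyperplane. By the extension axiom, every maximal subgroup of $T$ containing $U$ is essential.

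Choose an essential $V$ with $R_V\nleq U$, and a node $\lambda$ on such a maximal subgroup with $R_V\nleq U_\lambda$. By Lemma~\ref{cyc}, $V$ is not thin. If $V$ is not normal, then by Step~1, $V$ and $\lambda$ yield adjacent nodes of $\N_T(V)$. By the chief factors of $V$ the edge has type (1), contrary to $q_\lambda=2$. So $V\unlhd T$, and $R_\lambda\nleq V$ by Lemma~\ref{sym}. Hence $\lambda$ is adjacent to a node $\mu$, which lies on $V$ or, if $V$ is bad, on a maximal subgroup containing $V$.

Let $t\in R_\mu\setminus U$. At least two maximal subgroups containing $U$ avoid $t$. So $\mu$ has neighbors on two different subgroups of index $2$. By Proposition~\ref{edge} and Lemma~\ref{nb}, either $R_\mu$ is $C_2^2$, $Q_8$ or $C_4^2$, or $\mu$ is special with $|Y_\mu|=8$. In all cases the abelian group $[T,t]$ has rank at most $3$. This contradicts Lemma~\ref{dim} for $U/\Phi(U)$.

So there are no bad subgroups. By Step~1, Step~2 and Lemma~\ref{ess}(iii), case (ii) of Proposition~\ref{nonnormal} does not occur.

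\textbf{Step~4.} Assume that $G$ is unitary. It is generated by two Sylow $2$-subgroups. As in Lemma~\ref{node}(i), a minimal submodule $V$ of $R_U/\Z(R_U)$ would be nontrivial with $\dim[V,\Sigma]\le\frac12\dim V$. There is no such module, so $R_U$ is abelian. Since $T/U=\Sigma'$ is induced by $S'$, Lemma~\ref{dih}(iv) shows that $U$ centralizes $R_U$ and that $T$ acts quadratically on $R_U$. A node on $U$ has a neighbor by Lemmas~\ref{ess}(iii) and~\ref{cyc}, and the edge must have type (1). Thus $\SL_2(q)$ has only one noncentral chief factor on $U$, and it is natural. By Steinberg's Theorem, no nontrivial irreducible $\FF_2\SU_3(q)$-module has this property. (The natural module has two such factors.)
\end{proof}

\subsection{The classification}

\begin{Proposition}\label{no5}
There is no edge of type (5).
\end{Proposition}
\begin{proof}
Let $(1,2)$ be such an edge. By Lemmas~\ref{cyc}, \ref{nb}(i), \ref{thinsym} and Proposition~\ref{conn}, the only essential subgroups are $U_1$ and $U_2$, and all edges have type (5). For each node $i$ the group $V_i\le U_1\cap U_2$ does not depend on the edge. We show $[V_i,K_j]\le V_j$ for all nodes $i\ne j$. Then $\prod_iV_i$ contradicts Lemma~\ref{ess}(iv).

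It suffices to find a neighbor $l$ of $j$ with $[V_i,V_j]\le Z_{jl}$. For then in $T/Z_{jl}$ we have $[V_i,K_j]\le\C_{R_j}(V_j)\le V_j$. If $i$ and $j$ are adjacent, take $l=i$. Otherwise $U_i=U_j$ has index $2$. Let $l$ be a common neighbor and $D:=\C_{U_l}(k_l)$. Since $q_l=2$ and $[V_l,U_l,K_l]=1$, the group $D$ centralizes $V_l$. By the adjacent case $V_iV_j\le V_lD$. So $[V_i,V_j]\le Z_lD=D$, and this normal subgroup of $T$ is centralized by $K_l$. It is also centralized by $K_j$, as it lies in $[V_j,U_j]$.
\end{proof}

\begin{Proposition}\label{special}
Suppose that there is a special node. Then $|S|=64$ and $S$ has sectional rank $4$, or $\F$ is the fusion system of $\PSL_4(q)$ or $\PSU_4(q)$ with $q=2^n\ge4$.
\end{Proposition}
\begin{proof}
Let $2$ be special. Write $R$, $Y$, $Z$, $q$ for $R_2$, $Y_2$, $Z_2$, $q_2$, and set $X:=R/Y$ and $D:=\C_T(R)$. For a neighbor $i$ of $2$ set $X_i:=(R\cap U_i)/Y$ and $D_i:=Z_{i2}$.

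Assume that a nonnormal thin subgroup is linked to $U_2$ or to some $U_i$. By Lemmas~\ref{cyc} and~\ref{thinsym}, $x\in U_2\setminus U_i$ and $R_i\cong C_4^2$. The group $[R_i,x]\le Y\cap\langle a\rangle$ is cyclic of order $4$. It is not centralized by $K_2$, since $\C_R(K_2)=Z$ has exponent $2$. As $K_2$ centralizes $a^2\in\Phi(U_2)$, the element $a$ has order $4$. So $\Delta\cong D_8$. But $z\in\Phi(\C_{R_i}(x))$, a contradiction. By Lemma~\ref{nb}(ii) and Proposition~\ref{conn}, every node lies on $U_2$ or is a neighbor of $2$. All nodes on $U_2$ centralize $\Z(U_2)$. Hence
\begin{equation}\label{capD}
\textstyle\bigcap_iD_i=1.
\end{equation}

If $q=2$ and $(i,2)$ has type (4), then $i$ is the only node on $U_i$. Indeed, every node on $U_i$ acts nontrivially on $\C_Y(U_i)$, and $t\in R\setminus U_i$ acts there as a transvection. So $L_{U_i}$ induces $S_3$ on this group. The kernel in $L_{U_i}/\Inn(U_i)$ contains no nontrivial element inverted by $t$. Thus it is central, and then it is trivial.

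\textbf{Case~1:} All edges $(i,2)$ have type (4), and all $U_i$ equal one group $U_1$.\\
The group $Y_0:=\C_Y(U_1)=[R_i,R\cap U_1]\Z(R)$ is invariant under $\Gamma$ and under all $K_i$. Assume $|X_1|>2$, and set $V:=Y_0Y_0^{k_2}$. We work in $T/D_i$, where $Y_0=W$, and write $A:=R_i$.

First, $V$ is $K_2$-invariant and $VY=R\cap U_1$. This is clear for $q\ge4$. For $q=2$ identify $\ov Y^{k_2}$ with $X$. The elements $u$ of $\ov W\cup X_1$ satisfy $|[u,R]|\le2$, while $|[u,R]|\ge|X_1|$ for $u\notin\ov W\times X_1$. So $\ov W\times X_1$ is $K_2$-invariant, and it equals $\ov V$.

Now $V$ is elementary abelian and $U_1/W=A/W\times V/W$, where $T$ centralizes $V/W$. By \eqref{gas} also $U_1/W=A/W\times V^*/W$, where $K_i$ centralizes $V^*/W$. Squaring is a $K_i$-equivariant map $V^*/W\to W$, so $V^*$ is elementary abelian. For $v\in V$ choose $r\in A$ with $vr\in V^*$. Then $[r,v]=r^2$. If $r\notin W$, then the $L_i$-homomorphisms $u\mapsto[u,v]$ and $u\mapsto u^2$ from $A/W$ to $W$ coincide. This happens for at most one coset $vW$. The other cosets form a subgroup, and $|V/W|>2$. Hence $V=V^*$.

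Back in $T$ we have $[V,K_i]\le R_i\cap VD_i=Y_0$. The same argument applies to every node on $U_2$, since these are all special with the same value of $|X_1|$. Let $Q$ be the product of the resulting groups $V$. It is normalized by all $K_i$. We claim that $Q=\langle Y_0^{K_{U_2}}\rangle$. This is clear if $q\ge4$. If $q=2$, then every element of $K_{U_2}$ is the product of a restriction of an element of $\Gamma$ and an element of some node on $U_2$. This proves the claim, and we have a contradiction to Lemma~\ref{ess}(iv).

So $q=|X_1|=2$. There is only one neighbor, and $D_1=1$ by \eqref{capD}. Hence $|T|=64$, $R$ is extraspecial and $\Phi(T)=Y$. In particular $T$ has sectional rank $4$. Since $\Gamma$ stabilizes the series $Y<R\cap U_1<R<T$, it is a $2$-group. Thus $S=T$ by Proposition~\ref{ST}.

\textbf{Case~2:} Some edge $(i,2)$ has type (3), or two of the $U_i$ are distinct.\\
By Lemma~\ref{nb}(iii), $|X|=q^2$ and $|Z|=q$. So $D=Z\times D_i$ for all $i$. As $T$ acts quadratically on $R/Z$, we have $R_i'=[Y,R_i]\le Z\cap D_i=1$. If $q=2$, then \eqref{capD} shows that $D\le\Z(T)$ is elementary abelian, and so $R_{U_2}=R$. Thus for all $q$ the group $R$ is $\Gamma$-invariant. Since $[R,S]\le R\cap S'\le\C_R(Y)=Y$, the group $S$ centralizes $X$.

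Let $q\ge4$. Then $\Gamma$ induces a semilinear group of odd order on $X$. A torus of order $q_i-1$ of $L_i$ extends to a group $H_i\le\Gamma$ of odd order. For type (3) it is transitive on $X\setminus\{1\}$. For type (4) it is a nontrivial group of homologies with axis $X_i$. Subgroups of odd order of $\GL_2(q)$ are abelian, so there are at most two edges of type (4). Hence $2$ has either one neighbor, of type (3), or two neighbors $1$ and $3$, of type (4). In the latter case $H_1$ normalizes $D_3$, centralizes $D_1$ and has no fixed points on $Z$. So $D_3=D_1$. In both cases $D=Z$ by \eqref{capD}.

For all $q$ the group $Y$ is now elementary abelian of order $q^3$. So squaring makes $R/Z$ an $\mathrm{O}_4^+(q)$-space with totally singular subspace $\ov Y$. We show that every $s\in S$ acts on $T$ as an inner automorphism. Since $s$ normalizes $L_{U_2}$ and centralizes $X$, it is linear on $R/Z$ and centralizes $T/U_2$, $\ov Y$ and $Z$. There are only $q$ such isometries, and $T$ induces them all. So we may assume that $s$ centralizes $R/Z$. Then $s$ commutes with $k_2$ modulo $\Inn(R)$, so it acts on $R$ as an inner automorphism. Thus we may assume that $s$ centralizes $R$.

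By Lemma~\ref{nb}(iii), $s$ normalizes each $U_i$. It acts on $L_i/\Inn(U_i)$ like some $x\in R$. Then $s$ and $x$ agree on the irreducible module $W$ (type (4)) or $R_i$ (type (3)). As $s$ centralizes $Y$, this forces $x\in U_i$. So $s$ commutes with $K_i$ on $R_i$, and it centralizes $R_i=\langle Y^{K_i}\rangle$. Hence $s$ centralizes $T$, and $S=T$ by Proposition~\ref{ST}. Set $A:=\C_S(Y)=R_iD$.

\textbf{Case~2(a):} $q=2$.\\
We show $D=Z$, which gives $|S|=64$ as in Case~1. Let $H\le\Aut_\F(A)$ be generated by $X\cong S/A$ and the $K_i$. It is the normal closure of its Sylow subgroup $X\cong C_2^2$, and $|[A,x]|=4$ for $1\ne x\in X$.

Suppose that $H$ has a normal $2$-complement. Then all edges have type (4). For two neighbors $i$ and $j$ the group $O:=\langle K_i,K_j\rangle=[O,X]$ has odd order on $A$, and $[A,O]=R_iR_j$ has order $16$ or $32$. In the second case $X$ normalizes an irreducible $O$-summand of dimension $3$ or $5$. This is impossible, because irreducible subgroups of odd order of $\GL_3(2)$ and $\GL_5(2)$ have normalizers of odd order. So $D_i=\C_A(O)=D_j$, and \eqref{capD} applies.

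Otherwise $H$ is perfect. By Lemma~\ref{dim} and the Gorenstein--Walter Theorem \cite{GW}, $H\cong\PSL_2(r)$ with $r\equiv\pm3\pmod8$. This group is generated by three involutions (see \cite{MSW}), so it embeds in $\GL_6(2)$. Hence $r=5$. Since $A_5$ does not contain $S_3\times C_2$, no edge has type (4). So there is only one neighbor, and \eqref{capD} applies again.

\textbf{Case~2(b):} $q\ge4$.\\
Here $A=R_i$ has order $q^4$. Set $\Omega:=\pcore^{2'}(\Aut_\F(A))$. For type (3) we have $\Omega=\Omega_4^-(q)$. Otherwise $X=X_1\times X_3$, and the only essential subgroups containing $A$ are the preimages of $X_1$ and $X_3$. By the extension axiom and Lemma~\ref{ess}(ii), Lemma~\ref{comm} applies to $\Aut_\F(A)$. So the normal closures of $X_1$ and $X_3$ commute. Since $A$ is a sum of two natural modules for $K_1$ and for $K_3$, we get $\Omega=\SL_2(q)\times\SL_2(q)=\Omega_4^+(q)$.

Let $\epsilon$ be the sign of $\Omega$, and let $G$ be $\PSL_4(q)$ or $\PSU_4(q)$ accordingly. The group $Y^{k_2}$ contains a complement to $A$ in $S$. So the subgroup $\pcore^{2'}$ of a model of $\N_\F(A)$ is $A\rtimes\Omega$. We identify it with the corresponding subgroup of a parabolic subgroup of $G$. The group $R$ consists of the $s\in S$ with $|[s,S]Z/Z|\le q$. Therefore it is the unipotent radical of the remaining minimal parabolic subgroup of $G$. Let $L^*\le\Aut(R)$ be induced by $\pcore^{2'}(\N_G(R))$.

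On $R/Z$ both $L_2$ and $L^*$ induce the factor $\SL_2(q)$ of $\Omega_4^+(q)$ which contains the image of $S$. Let $h\in\N_\Omega(X)$ have order $q-\epsilon$ and centralize $Z$. In $G$ one sees that $h$ has no fixed points on $R/Z$ and commutes with that factor. So $h$ centralizes $L_2$ and $L^*$ modulo $\Inn(R)$, while it has no fixed points on $\operatorname{Hom}(R/Z,Z)$. Hence $L_2=L^*$.

Let $\beta\in\Aut(S)$ be induced by the torus of $\pcore^{2'}(\N_G(R))$. Then $\beta_{|R}$ extends to some $\beta'\in\Aut_\F(S)$. On $A$ the automorphism $\beta'\beta^{-1}$ normalizes $\Omega$ and fixes the hyperplane $Y=Z^\perp$ pointwise. So it is trivial on $A$, and $\beta=\beta'$. By Alperin's Fusion Theorem, $\F_S(G)\subseteq\F$. As $\F_S(G)$ contains all $K_U$, it has odd index in $\F$. Thus $\F=\F_S(G)$.
\end{proof}

\begin{Proposition}\label{class2}
If there is an edge of type (1) with $q\ge4$, then $S$ has nilpotency class two.
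\end{Proposition}
\begin{proof}
By Propositions~\ref{conn} and~\ref{edge} and Lemmas~\ref{cyc} and~\ref{thinsym}, all essential subgroups are normal and all edges have type (1) with the same $q$. Set $C_i:=\C_{R_i}(K_i)$. For an edge $(1,2)$, \eqref{gas} gives $C_1\le Y_1=[R_1,R_2]=Y_2$. So $Y:=Y_i$ does not depend on $i$, and $T/Y$ is elementary abelian. Moreover, $[Y,T]=Z_1Z_2\le Z_{12}$ for every edge. Hence $Y\le\Z(T)$ by Lemma~\ref{ess}(iv). Now every $R_i$ is elementary abelian, $U_i=\C_T(R_i)$ and $\Phi(U_i)\le C_i$.

The module $R_1$ is a quotient of the three-dimensional orthogonal module. So we can write $Y=\FF_q\times C_1$ such that the commutator map $R_1/Y\times R_2/Y\to Y$ is $(n,x)\mapsto(nx,\lambda(n^2x))$, for an additive epimorphism $\lambda:\FF_q\to C_1$. The group $C_2$ has index $q$ in $Y$ and contains no such value with $nx\ne0$. It follows that $C_2=C_1$ or $C_2=\FF_q\times 1$. As $\bigcap_iC_i=1$, some edge satisfies $C_1\cap C_2=1$.

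For this edge $U_1=R_1(U_1\cap U_2)$ and $U_2$ are elementary abelian, and every involution of $T$ lies in $U_1\cup U_2$. So each $R_i$ lies in $U_1$ or $U_2$, and there are no other nodes. The normalizer of $R_1$ in $\Gamma$ has index at most $2$. It acts faithfully on $T=R_1R_2$ and normalizes $L_1$ and $L_2$. Modulo $\Inn(T)$ it therefore embeds in $(C_{q-1}^2\rtimes\Aut(\FF_q))^2$. So $S=T$ by Proposition~\ref{ST}.
\end{proof}

\begin{Proposition}\label{rest}
In all remaining cases $S$ has sectional rank at most $4$.
\end{Proposition}
\begin{proof}
Now all edges have type (1) with $q=2$, or type (2). We claim that $L_U/\Inn(U)\cong S_3$ for every normal essential $U$. By Lemmas~\ref{ess}(iii) and~\ref{cyc} we may assume that all nodes on $U$ have $R\cong Q_8$. Two different ones would generate a group of odd order acting faithfully on a space of dimension at most $4$. This group would be $C_3^2$, inverted by $T$. It would yield a node with $|R:R'|=16$, which proves the claim. So every essential subgroup is thin, or is normal with $R$ homocyclic of exponent at least $4$. For a thin $U_j$ we write $x_j$, $a_j$, $\Delta_j$. Linked thin subgroups have the same involution $z$.

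\textbf{Case~1:} $R_1\cong C_{2^m}^2$ with $m\ge2$ for some node $1$.\\
Let $z$ be the involution in $R_1\cap\Z(T)$. Write $\C_T(R_1)=R_1\times D$, where $D\unlhd T$ is centralized by $K_1$. The subgroups linked to $U_1$ are the thin $U_j$ with $x_j\notin U_1$. For these we have $z\in\langle a_j\rangle\cap\Phi(\C_{R_1}(x_j))$, so $R_j\cong Q_8$.

Let $U_l$ be another essential subgroup linked to such a $U_j$. If $U_l$ is thin and $x_l\in U_1$, then $[R_1,x_l]$ is cyclic and $K_1$-invariant. So $\Delta_l\le R_1\times D$. Then $z\in\Phi(\C_T(x_l))$ and $z\notin\Delta_l'$, which excludes both kinds of thin subgroups. If $U_l$ is not thin, then $z\in R_l\le R_1\times D$ and $R_l\cap D=1$. So $U_1$ centralizes $\Omega_1(R_l)$, and $U_l=U_1$. By Proposition~\ref{conn}, all essential subgroups other than $U_1$ are among the $U_j$. They centralize $\Z(T)$, so $D=1$. Hence $T/R_1$ is elementary abelian and generated by the $x_j$.

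The complement $E:=\C_{U_1}(k_1)$ to $R_1$ in $U_1$ acts on $R_1$ by scalars. Assume $|T:R_1|>4$. Then $m\ge3$ and $E=\{\pm1,\pm1+2^{m-1}\}$. There are at least three cosets $x_jR_1$, so two of them differ by $c:=1+2^{m-1}$. Set $N:=\N_T(E)$. Then $T=R_1N$, $N\cap R_1=\Omega_1(R_1)$ and $N'=\langle z\rangle$. Since $x_j^2=z$, we may conjugate $x_j$ into $N$ by an element of $R_1$. Then
\[U_j=N\{r\in R_1:[r,x_j]\in\langle z\rangle\}.\]
All these $r$ satisfy $[r,c]\in\langle z\rangle$. So the two cosets give the same essential subgroup, a contradiction. Hence $|T:R_1|\le4$. The group $\Gamma$ normalizes $U_1$, $R_1$ and $[R_1,T]\Phi(R_1)$, so it is a $2$-group. Proposition~\ref{ST} finishes this case.

\textbf{Case~2:} All essential subgroups are thin.\\
They share the involution $z$. By Lemma~\ref{ess}(iv) we may assume $R_1\cong C_2^2$. The $x_j$ generate $T$ modulo $T'$, so we may assume $x_2\notin U_1T'$. Then $\langle a_1\rangle=\langle[x_1,x_2]\rangle\le\langle a_2\rangle$. As $x_1$ centralizes no element with square $z$, we have $a_2^2\in[T',x_1]=\langle a_1^2\rangle$. Hence $T_0:=\langle x_1,x_2\rangle\unlhd T$ is dihedral or semidihedral with cyclic maximal subgroup $\langle t\rangle$, where $t:=x_1x_2$. Moreover, $T=T_0U_1$.

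Set $C:=\C_T(T_0)$. Then $[C,x_j]\le C\cap\langle a_j\rangle=\langle z\rangle$ for all $j$. So $[C,U_1]\le\langle z\rangle\cap\Phi(U_1)=1$ and $C=\Z(T)$. The group $T/\C_T(t)$ is elementary abelian. Hence either $T=T_0C$, or $|\langle t\rangle|\ge8$ and $T=T_0C\langle d\rangle$ with $d\in U_1$ and $t^d=tz$.

Let $y\in\langle t\rangle$ have order $4$. If $R_j\cong C_2^2$, then $x_j$ inverts $y$. Every element which inverts $y$ is conjugate to an element with centralizer $\C_T(x_1)$ or $\C_T(x_2)$. (If $d$ occurs, these are the abelian groups $\langle x_1,d\rangle C$ and $\langle x_2,yd\rangle C$.) So at most two classes of essential subgroups have $R_j\cong C_2^2$. Each of their groups $K$ centralizes a subgroup of index $2$ in $C$, and the other groups $K$ centralize $C$. Thus $|C|\le4$ and $|T:T_0|\le4$.

An automorphism of odd order of $T$ centralizes $C$. It also centralizes $T/C$, which is a nonabelian dihedral group, its product with $C_2$, or a four-group with the distinguished element $tC$. So $\Gamma$ is a $2$-group, and $S=T$.
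\end{proof}

We can now state the classification.

\begin{Theorem}\label{main}
Let $\F$ be a simple fusion system on a metabelian $2$-group $S$ with $|S|>2$. Then $\F$ is isomorphic to the $2$-fusion system of one of the following groups:
\begin{enumerate}[(1)]
\item $\PSL_2(q)$ with $q\equiv\pm1\pmod8$. Here $S$ is dihedral.
\item $\PSL_3(q)$ with $q$ odd. Here $S$ is semidihedral or $C_{2^m}\wr C_2$.
\item $G_2(q)$ with $q$ odd, or $M_{12}$. Here $S\cong C_{2^m}^2\rtimes C_2^2$.
\item $\PSL_3(2^n)$ or $\Sp_4(2^n)$ with $n\ge2$. Here $S$ has class two.
\item $\PSL_4(2^n)$ or $\PSU_4(2^n)$ with $n\ge1$. Here $S$ has class three.
\end{enumerate}
Conversely, all these groups have metabelian Sylow $2$-subgroups.
\end{Theorem}
\begin{proof}
By Propositions~\ref{no5} to~\ref{rest} we may assume that $S$ has class two or sectional rank at most $4$. By van Beek \cite{vB}, a simple fusion system on a $2$-group of class two belongs to $\PSL_3(2)\cong\PSL_2(7)$ or to a group in (4).

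By Oliver \cite[Theorem~A]{Oliver}, a simple fusion system of sectional rank at most $4$ belongs to a group in (1), (2) or (3), to $\PSL_3(4)$, $\PSL_4(2)$ or $\PSU_4(2)$, or to one of the following groups with $q$ odd:
\[\operatorname{PSp}_4(q)\ \ (q\equiv\pm1\bmod8),\quad\PSL_4^\pm(q),\quad\PSL_5^\pm(q),\quad A_{10},\ M_{22},\ M_{23},\ McL,\ J_2,\ J_3,\ Ly.\]
The Sylow $2$-subgroups of the displayed groups involve $D_8\wr C_2$ or a Sylow $2$-subgroup of $M_{22}$ or $J_2$. So they are not metabelian. The converse is clear from the structure of $S$.
\end{proof}

\section{Applications}

Since sections of metabelian groups are metabelian, Theorem~\ref{main} has a consequence for arbitrary fusion systems.

\begin{Theorem}\label{real}
Every fusion system on a metabelian $2$-group $S$ is the fusion system of a finite group with Sylow $2$-subgroup $S$. The least derived length of a $2$-group which carries an exotic fusion system is three.
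\end{Theorem}
\begin{proof}
Broto, Møller, Oliver and Ruiz proved that a fusion system is realizable if all of its composition factors are realizable (see \cite[Corollary~B]{BMOR} and the remark following it). Here the composition factors are simple fusion systems on sections of $S$, so Theorem~\ref{main} applies.

A Benson--Solomon system is exotic and lives on a Sylow $2$-subgroup of $\operatorname{Spin}_7(q)$ with $q$ odd (see \cite{LO}). This group is an extension of an abelian group by $D_8\times C_2$, so its derived length is at most three.
\end{proof}

In particular, the nonexoticness of fusion systems on products of two cyclic $2$-groups extends as follows.

\begin{Corollary}
There is no exotic fusion system on a $2$-group which is a product of two abelian subgroups, or which has nilpotency class at most three.
\end{Corollary}
\begin{proof}
Such a group is metabelian, in the first case by \cite{Ito}.
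\end{proof}

Finally we state the consequence for block theory.

\begin{Corollary}
Let $B$ be a $2$-block of a finite group with metabelian defect group $D$. Then there is a finite group whose principal $2$-block has defect group $D$ and the same fusion system as $B$.
\end{Corollary}
\begin{proof}
The fusion system of $B$ is saturated, so it is $\F_D(G)$ for a finite group $G$ by Theorem~\ref{real}. By Brauer's Third Main Theorem this is the fusion system of the principal block of $G$.
\end{proof}

\end{document}
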